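\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sess}{\sigma_{\mathrm{ess}}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof that a bowtie antenna has full plasmonic spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The electrostatic resonances of a metallic particle are encoded in the spectrum of its Poincar\'e variational operator. Bonnetier, Dapogny, Triki and Zhang proved that for a planar bowtie this spectrum is purely essential and equal to $[0,1]$. We give a short, self-contained proof. It rests on an exact identity, obtained by two integrations by parts, which turns approximate eigenfunctions of $-d^2/dt^2$ on a half-line into approximate eigenfunctions for the bowtie. The same argument gives a rate at which the spectrum fills $[0,1]$ when two separated wings are brought together, and it extends to two or more wings with arbitrary angles.
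\end{abstract}

\section{Introduction}

At optical frequencies the permittivity of a noble metal is close to a negative real number, and a small particle of such a metal can resonate with the incident light. In the electrostatic model, the potential solves a conduction equation whose coefficient is $k$ in the particle $D$ and $1$ around it. The plasmonic resonances are the values of $k$ for which this equation is ill-posed in the energy space. Equivalently, $\beta=1/(1-k)$ lies in the spectrum of the Poincar\'e variational operator $T_D$, which compares the energy of a potential in $D$ with its total energy.
\medskip

This spectrum is sensitive to the regularity of $D$. For a smooth particle it consists, apart from the trivial values $0$ and $1$, of the point $1/2$ and of eigenvalues that can accumulate only there~\cite{KPS}. Perfekt and Putinar~\cite{PP}, working with the closely related Neumann-Poincar\'e operator, showed that a corner of angle $\alpha<\pi$ contributes the interval $[\frac{\alpha}{2\pi},1-\frac{\alpha}{2\pi}]$ to the essential spectrum. Bonnetier and Zhang~\cite{BZ} recovered this interval from oscillating solutions $r^{i\xi}\varphi(\theta)$ of infinite energy, of the kind studied in~\cite{BCC}. Corners that touch behave differently. For the square checkerboard, Dykhne's effective conductivity $\sqrt{k}$ has a cut along the whole negative axis~\cite{Dykhne}, and Helsing, McPhedran and Milton~\cite{HMM} showed numerically how this cut builds up as the squares approach each other. For a bowtie of any angle, Bonnetier, Dapogny, Triki and Zhang~\cite[Theorem~1]{BDTZ} proved that
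\[
\sigma(T_D)=\Sess(T_D)=[0,1].
\]

The purpose of this article is to give a simpler proof of that theorem; see Theorem~\ref{th.main}. The only earlier proof we know is that of~\cite{BDTZ}, which adapts~\cite{BZ}. It obtains oscillating solutions from the determinants of two linear systems in six unknowns, truncates them at two scales, and estimates the errors region by region. The most delicate error requires a cancellation in the angular variable and a rescaled Poincar\'e-Wirtinger inequality.

We replace this error analysis by one identity. For a suitable angular profile $\varphi$ and an \emph{arbitrary} test function $f$ of the logarithm of the radius, the residual of $u=f\varphi$ can be computed exactly, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq.intro}
\frac{\|(\beta\,\Id-T_D)u\|}{\|u\|}\;\le\;\frac{\|f''+\xi^2f\|_{L^2}}{\xi^2\,\|f\|_{L^2}}.
\end{equation}
A long wave packet $f$ makes the right-hand side as small as we please. The profile is written down directly, by requiring it to change sign under a half-turn.
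\medskip

Several ingredients come from earlier work. Logarithmic coordinates at a corner are classical~\cite{Kondratiev}, and the resulting analogy with a waveguide is developed for sign-changing coefficients in~\cite{BCC}. The plan of building approximate eigenfunctions from an angular profile is that of~\cite{BZ,BDTZ}, and our dispersion relation~(\ref{eq.disp}) is one of the branches found in~\cite{BDTZ}. The wave packet is the textbook one. Our contribution is the reduction~(\ref{eq.intro}), which we have not found in the literature.
\medskip

Section~\ref{sec.setting} fixes the notation. The profile is constructed in Section~\ref{sec.profile}, and the proof of the theorem is completed in Section~\ref{sec.spectrum}. The last two sections contain by-products: Section~\ref{sec.close} treats close-to-touching wings, and Section~\ref{sec.general} treats wings with arbitrary angles. Appendix~\ref{sec.app} lists the standard facts of spectral theory that we use.

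\section{The Poincar\'e variational operator near the neck of a bowtie}\label{sec.setting}

\subsection{The operator}

Let $\Omega\subset\R^2$ be a bounded open set. We equip the complex space $H^1_0(\Omega)$ with the inner product $\langle u,v\rangle=\int_\Omega\nabla u\cdot\nabla\bar v\,dx$ and write $\|\cdot\|$ for its norm. For a measurable set $D\subset\Omega$, the operator $T_D$ is defined by
\begin{equation}\label{eq.defT}
\langle T_Du,v\rangle=\int_D\nabla u\cdot\nabla\bar v\,dx,\qquad u,v\in H^1_0(\Omega).
\end{equation}
It is self-adjoint and $0\le\langle T_Du,u\rangle\le\|u\|^2$, so that $\sigma(T_D)\subset[0,1]$.

\subsection{The bowtie in logarithmic coordinates}

Let $(r,\theta)$ be polar coordinates, with $\theta\in\T=\R/2\pi\mathbf{Z}$, and let $B_\rho=\{r<\rho\}$. We call $D=D_1\cup D_2\Subset\Omega$ a \emph{bowtie} if there are $\alpha\in(0,\pi)$ and a disc $B_{r_0}\subset\Omega$ such that, up to null sets,
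\[
D_1\cap B_{r_0}=\{r<r_0,\ |\theta|<\alpha/2\},\qquad
D_2\cap B_{r_0}=\{r<r_0,\ |\theta-\pi|<\alpha/2\}.
\]
Outside this disc the wings $D_1$ and $D_2$ need only be measurable. This covers the domains of~\cite{BDTZ}.

Given $\beta\in(0,1)$, put $a=\beta-\mathbf{1}_D$. In $B_{r_0}$ this is a function of $\theta$ alone:
\[
a(\theta)=\beta-1\ \text{ in the wings},\qquad a(\theta)=\beta\ \text{ in the gaps between them}.
\]
In particular $|a|\le1$. The variable $t=\log(r_0/r)$ identifies $B_{r_0}\setminus\{0\}$ with the half-cylinder $Q=(0,\infty)\times\T$. Since $r\partial_r=-\partial_t$ and $dx=r^2\,dt\,d\theta$, for $u$ supported in $B_{r_0}$ and any $v$ we have
\begin{equation}\label{eq.cyl}
\|u\|^2=\int_Q\big(|u_t|^2+|u_\theta|^2\big),\qquad
\langle(\beta\,\Id-T_D)u,v\rangle=\int_Q a\,\big(u_t\bar v_t+u_\theta\bar v_\theta\big).
\end{equation}
Here subscripts denote partial derivatives, and the measure on $Q$ is $dt\,d\theta$.

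\section{Angular profiles for a bowtie}\label{sec.profile}

We look for $\xi>0$ and a nonconstant function $\varphi$ on $\T$ such that $\varphi''=\xi^2\varphi$ in each wing and each gap, while $\varphi$ and $a\varphi'$ are continuous across the interfaces.

Suppose first that $1/2<\beta<1$, and set $b=\alpha/2$, $c=(\pi-\alpha)/2$. By the intermediate value theorem, there is $\xi>0$ with
\begin{equation}\label{eq.disp}
\tanh(\xi b)\tanh(\xi c)=\frac{1-\beta}{\beta},
\end{equation}
because the left-hand side runs from $0$ to $1$. Define
\[
\varphi(\theta)=\frac{\sinh(\xi\theta)}{\sinh(\xi b)}\ \text{ on }[-b,b],\qquad
\varphi(\theta)=\frac{\cosh(\xi(\theta-\pi/2))}{\cosh(\xi c)}\ \text{ on }[b,\pi-b],\qquad
\varphi(\theta+\pi)=-\varphi(\theta).
\]
This function is $2\pi$-periodic. Since $a$ has period $\pi$, only the interfaces $b$ and $\pi-b$ need checking. At both of them $\varphi$ equals $1$ from either side. The one-sided values of $a\varphi'$ at $b$ are
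\[
-(1-\beta)\,\xi\coth(\xi b)\qquad\text{and}\qquad-\beta\,\xi\tanh(\xi c),
\]
which agree by~(\ref{eq.disp}). Those at $\pi-b$ are the negatives of these two numbers.

If $0<\beta<1/2$, exchange the wings and the gaps. The function $-a(\theta+\pi/2)$ is the coefficient attached to the parameters $(\pi-\alpha,1-\beta)$, so the profile for those parameters, rotated by $\pi/2$, has the required properties. We have proved:

\begin{lemma}\label{lem.profile}
For each $\beta\in(0,1)\setminus\{1/2\}$ there are $\xi>0$ and Lipschitz functions $\varphi,\psi:\T\to\R$, with $\varphi$ nonconstant, such that almost everywhere
\begin{equation}\label{eq.ode}
a\varphi'=\psi,\qquad a\varphi=\xi^{-2}\psi'.
\end{equation}
\end{lemma}

\section{Determination of the spectrum of $T_D$}\label{sec.spectrum}

\begin{theorem}[Bonnetier, Dapogny, Triki and Zhang]\label{th.main}
For every bowtie $D$,
\[
\sigma(T_D)=\Sess(T_D)=[0,1].
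\]
\end{theorem}

\begin{proof}
Fix $\beta\in(0,1)\setminus\{1/2\}$ and take $\xi,\varphi,\psi$ from Lemma~\ref{lem.profile}. For a nonzero $f\in C_c^\infty(0,\infty)$, let $u=f(t)\varphi(\theta)$. This function is Lipschitz and compactly supported in $B_{r_0}\setminus\{0\}$, so its extension by zero belongs to $H^1_0(\Omega)$.
\medskip

\textit{Step 1: the identity.} Let $v\in C_c^\infty(\Omega)$. Integrating by parts first in $\theta$ and then in $t$, we get
\[
\int_Q f'\psi'\,\bar v_t=-\int_Q f'\psi\,\bar v_{t\theta}=\int_Q f''\psi\,\bar v_\theta .
\]
There are no boundary terms, since $\psi$ is Lipschitz on the circle and $f$ has compact support. Hence, by~(\ref{eq.cyl}) and~(\ref{eq.ode}),
\begin{equation}\label{eq.identity}
\langle(\beta\,\Id-T_D)u,v\rangle
=\int_Q\big(\xi^{-2}f'\psi'\,\bar v_t+f\psi\,\bar v_\theta\big)
=\xi^{-2}\int_Q\big(f''+\xi^2f\big)\,\psi\,\bar v_\theta .
\end{equation}

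\textit{Step 2: reduction to the half-line.} We have $|\psi|\le|\varphi'|$ and $\|v_\theta\|_{L^2(Q)}\le\|v\|$. The Cauchy-Schwarz inequality and the density of $C_c^\infty(\Omega)$ therefore give
\[
\|(\beta\,\Id-T_D)u\|\le\xi^{-2}\,\|f''+\xi^2f\|_{L^2}\,\|\varphi'\|_{L^2}.
\]
Dividing by $\|u\|\ge\|u_\theta\|_{L^2(Q)}=\|f\|_{L^2}\|\varphi'\|_{L^2}>0$, we obtain~(\ref{eq.intro}).
\medskip

\textit{Step 3: a wave packet.} Fix $\eta\in C_c^\infty(1,2)$ with $\|\eta\|_{L^2}=1$. For $L\ge1$ take $f(t)=e^{i\xi t}\eta(t/L)$, and call $u_L$ the corresponding function $u$. Then
\[
f''+\xi^2f=e^{i\xi t}\Big(\frac{2i\xi}{L}\,\eta'(t/L)+\frac1{L^2}\,\eta''(t/L)\Big),
\]
and~(\ref{eq.intro}) yields
\begin{equation}\label{eq.rate}
\frac{\|(\beta\,\Id-T_D)u_L\|}{\|u_L\|}\le\frac{2\|\eta'\|_{L^2}}{\xi L}+\frac{\|\eta''\|_{L^2}}{(\xi L)^2}\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}
Thus $\beta\in\sigma(T_D)$. Such values of $\beta$ are dense in $[0,1]$ and $\sigma(T_D)$ is a closed subset of $[0,1]$, so $\sigma(T_D)=[0,1]$. This set has no isolated point, so all of it is essential spectrum.
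\end{proof}

\begin{remark}
Step 1 can be read in terms of the stream function $h=\xi^{-2}f'\psi$, for which
\[
a\,(u_t,u_\theta)=(h_\theta,-h_t)+\big(0,\ \xi^{-2}(f''+\xi^2f)\psi\big).
\]
The first field on the right is divergence-free, hence orthogonal to all gradients. Writing a planar current as a rotated gradient is the classical device behind the duality of Keller~\cite{Keller} and Dykhne~\cite{Dykhne}. Here it leaves an error that is tested only against a derivative of $v$, which is why no Poincar\'e inequality is needed to estimate it.
\end{remark}

\section{Application to close-to-touching wings}\label{sec.close}

For small $\delta>0$, let
\[
D_\delta=\big(D_1+(\delta/2,0)\big)\cup\big(D_2-(\delta/2,0)\big)\Subset\Omega .
\]
It is shown in~\cite[Corollary~1]{BDTZ} that the limit spectrum of $T_{D_\delta}$ as $\delta\to0$ is $[0,1]$. The functions $u_L$ give this result with a rate.

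\begin{corollary}\label{cor.close}
For each $\beta\in(0,1)\setminus\{1/2\}$ there is a constant $C$ such that, for all small $\delta>0$,
\[
\dist\big(\beta,\sigma(T_{D_\delta})\big)\le\frac{C}{|\log\delta|}.
\]
In particular, every nonempty open interval in $[0,1]$ meets $\sigma(T_{D_\delta})$ for all small $\delta$.
\end{corollary}

\begin{proof}
Below, $C$ denotes constants independent of $L\ge1$ and $\delta<r_0$. The function $u_L$ is supported in $\{\varepsilon\le r\le r_0/2\}$, where $\varepsilon=r_0e^{-2L}$. It satisfies $|\nabla u_L|\le C/r$ and $\|u_L\|\ge\|\varphi'\|_{L^2}$.

In $B_{r_0/2}$, the symmetric difference $D\triangle D_\delta$ lies, up to a null set, within distance $\delta/2$ of the two lines that bound the wings. Let $s$ be the coordinate along either line, measured from the origin. By~(\ref{eq.defT}),
\[
\|(T_{D_\delta}-T_D)u_L\|^2\le\int_{D\triangle D_\delta}|\nabla u_L|^2\,dx
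\le C\delta\int_\R\min(\varepsilon^{-2},s^{-2})\,ds\le C\delta e^{2L}.
\]
Together with~(\ref{eq.rate}) and~(\ref{eq.dist}), this gives
$\dist(\beta,\sigma(T_{D_\delta}))\le C(L^{-1}+\delta^{1/2}e^L)$.
Now take $L=\frac13|\log\delta|$, for which $\delta^{1/2}e^L=\delta^{1/6}$.
\end{proof}

\begin{remark}
When the wings are disjoint and smooth except at their tips, the essential spectrum of $T_{D_\delta}$ in $(0,1)$ is $[\frac\alpha{2\pi},1-\frac\alpha{2\pi}]$; see~\cite{PP} and~\cite[Section~5]{BDTZ}. The spectrum that Corollary~\ref{cor.close} locates in the rest of $(0,1)$ then consists of eigenvalues.
\end{remark}

\section{Another approach to the angular profiles: wings with arbitrary angles}\label{sec.general}

The symmetry of the bowtie was used only in Section~\ref{sec.profile}. A finite-dimensional maximization does without it, and shows where the second wing matters.

\begin{theorem}\label{th.general}
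Let $D\subset\Omega$ be measurable, and let $B_{r_0}\subset\Omega$. Suppose that $D\cap B_{r_0}$ is the union of $N\ge2$ sectors of $B_{r_0}$ with positive angles, whose closures meet pairwise only at $0$. Then $\sigma(T_D)=\Sess(T_D)=[0,1]$.
\end{theorem}

\begin{proof}
By Section~\ref{sec.spectrum}, it suffices to prove Lemma~\ref{lem.profile} for this geometry. Exchanging wings and gaps if necessary, we may assume $1/2<\beta<1$.

The interfaces $\theta_1,\dots,\theta_{2N}$, indexed cyclically, cut $\T$ into arcs $I_j=(\theta_j,\theta_{j+1})$ of lengths $\ell_j>0$, which are alternately wings and gaps. For $\xi>0$ and $p\in\R^{2N}$, let $\varphi_p$ be the continuous function with $\varphi_p(\theta_j)=p_j$ and $\varphi_p''=\xi^2\varphi_p$ on each arc. Splitting it into even and odd parts about the midpoint of $I_j$, we find
\[
\frac2\xi\int_{I_j}\big(|\varphi_p'|^2+\xi^2\varphi_p^2\big)\,d\theta
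=(p_j+p_{j+1})^2\tanh\frac{\xi\ell_j}2+(p_j-p_{j+1})^2\coth\frac{\xi\ell_j}2 .
\]
Let $W_\xi(p)$ and $G_\xi(p)$ be the sums of these quantities over the wings and over the gaps. Each $\theta_j$ bounds exactly one wing and one gap, so both forms are positive definite. Thus
\[
m(\xi)=\max_{|p|=1}\frac{W_\xi(p)}{W_\xi(p)+G_\xi(p)}
\]
is a continuous function of $\xi>0$ with values in $(0,1)$.

As $\xi\to\infty$, both forms tend to $2|p|^2$ uniformly on the unit sphere, so $m(\xi)\to1/2$. For $\xi\to0$, take $p_j=1/\sqrt2$ at the two ends of one gap and $p_j=0$ elsewhere. Then $G_\xi(p)\to0$. Since $N\ge2$, a wing adjacent to that gap has different values at its two ends, so $W_\xi(p)\to\infty$. Hence $m(\xi)\to1$.

We may therefore choose $\xi$ with $m(\xi)=\beta$, and a maximizer $p$. The quadratic form $\beta(W_\xi+G_\xi)-W_\xi$ is nonnegative and vanishes at $p$, so its derivative at $p$ is zero. For all $q\in\R^{2N}$ this gives, after integration by parts on each arc,
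\[
0=\int_\T a\,\big(\varphi_p'\varphi_q'+\xi^2\varphi_p\varphi_q\big)\,d\theta
=\sum_{j=1}^{2N}q_j\,\big((a\varphi_p')(\theta_j^-)-(a\varphi_p')(\theta_j^+)\big).
\]
So $\psi=a\varphi_p'$ has no jumps, and~(\ref{eq.ode}) holds with $\varphi=\varphi_p$. Finally, $\varphi_p$ is not constant, because it is nonzero and satisfies $\varphi_p''=\xi^2\varphi_p$ on each arc.
\end{proof}

\appendix
\section{Standard facts about the spectrum}\label{sec.app}

Let $T$ be a bounded self-adjoint operator on a Hilbert space. We have used the following facts; see~\cite[Chapters~VI and~VII]{RS}. The spectrum $\sigma(T)$ is closed, and it lies in $[0,1]$ if $0\le T\le\Id$. For every real $\beta$ and every vector $u$,
\begin{equation}\label{eq.dist}
\dist(\beta,\sigma(T))\,\|u\|\le\|(\beta\,\Id-T)u\| .
\end{equation}
The essential spectrum $\Sess(T)$ is defined, as in~\cite{BDTZ}, by removing from $\sigma(T)$ its isolated points that are eigenvalues of finite multiplicity. In particular, it contains every non-isolated point of $\sigma(T)$.

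\end{document}
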